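\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,d}

\title[Nonuniqueness for fractional $p$-Laplace equations]{Nonuniqueness of positive solutions for critical and nearly critical fractional $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If $s=1$ or $p=2$, every positive finite energy solution of
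$(-\Delta_p)^su=u^{p^*-1}$ in $\mathbb R^N$ is an optimizer of the Sobolev
inequality, and it is unique up to translations and dilations. We show that
this classification does not extend to the fractional $p$-Laplacian. In
every dimension, for each fixed value of $sp\in(0,N)$ and all large $p$,
there is a symmetric decreasing positive solution with almost twice the
energy of an optimizer. For large $p$ and nearly critical $q$, the
Lane--Emden problem in a ball and the equation
$(-\Delta_p)^su+u^{p-1}=u^{q-1}$ in $\mathbb R^N$ have arbitrarily many
symmetric decreasing positive solutions. The proofs adapt an idea of Jiang,
Zeng and Zhou. We expand the energy in a positive series whose terms are
convex along an interpolation of the radii of the superlevel sets. For large
$p$, convexity reduces the Sobolev inequality to one term of the series,
which couples only levels with ratio close to $N/(sp)$. This gives an
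improved Sobolev inequality, and the same interpolation gives families of
functions that link with the set on which it holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the critical equation
\begin{equation}\label{eq:main}
 (-\Delta_p)^su=u^{p^*-1}\quad\text{in }\R^N,\qquad u\in D,\qquad
 u>0\ \text{a.e.},
\end{equation}
where $N\ge1$, $0<s<1$, $1<p<N/s$ and $p^*=Np/(N-sp)$. The space
$D=D^{s,p}(\R^N)$ consists of the functions $u\in L^{p^*}(\R^N)$ with finite
energy
\begin{equation*}
 T(u)=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\dd x\dd y,
\end{equation*}
and the fractional $p$-Laplacian $(-\Delta_p)^s$ is the derivative of $T/p$.
Equation \eqref{eq:main} is the Euler--Lagrange equation for the Sobolev
constant
\begin{equation*}
 S=\inf_{u\in D\setminus\{0\}}J(u),\qquad J(u)=\frac{T(u)}{\|u\|_{p^*}^p}.
\end{equation*}
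Its solutions describe the loss of compactness in critical problems for
$(-\Delta_p)^s$, see \cite{MPSY,BSY}. Every solution has
$T(u)=J(u)^{N/(sp)}\ge S^{N/(sp)}$, with equality exactly when it is an
optimizer.

Two families of parameters are completely understood. For the Laplacian, the
positive solutions were classified by Caffarelli, Gidas and Spruck
\cite{CGS}. The corresponding theorem for finite energy solutions of the
$p$-Laplace equation is due to Damascelli, Merch\'an, Montoro and Sciunzi
\cite{DMMS}, V\'etois \cite{Ve} and Sciunzi \cite{Sc}. For $p=2$ and
$0<s<1$, Lieb \cite{Lieb} found the optimizers, and Chen, Li and Ou
\cite{CLO} and Li \cite{Li} classified the positive solutions. In all these
cases the positive solutions are optimizers, and they form one orbit under
translations and dilations. Lu \cite{Lu} recently reached the same
conclusion for the Hardy--Littlewood--Sobolev system of order at least two.
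For $0<s<1$ and $p\ne2$, Brasco, Mosconi and Squassina \cite{BMS} proved
that optimizers exist and are symmetric decreasing up to sign and
translation, and they found their decay rate. The lack of a classification
is a known obstacle in this setting, see the discussions in
\cite{BMS,MPSY}. To our knowledge it has remained open whether, for all $s$
and $p$, the solution of \eqref{eq:main} is unique up to symmetries, or at
least whether every solution is an optimizer.

Uniqueness is also in question for $p<q<p^*$. The two model problems are
\begin{gather}
 (-\Delta_p)^su=u^{q-1},\quad u>0\quad\text{in }B,\qquad
 u=0\quad\text{in }\R^N\setminus B,\qquad u\in D,\label{eq:ball}\\
 (-\Delta_p)^su+u^{p-1}=u^{q-1},\quad u>0\quad\text{in }\R^N,\qquad
 u\in W^{s,p}(\R^N),\label{eq:field}
\end{gather}
where $B$ is a ball centered at the origin. For $s=1$ each has only one
radial solution \cite{GNN,AY,Kw,ST}. For $p=2$ and $0<s<1$, the ground state
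of \eqref{eq:field} is unique \cite{FL,FLS}, and Frank \cite{Fr} raised the
question of whether other positive solutions exist. For $p=2$ and $N=1$,
Fall and Weth \cite{FW} proved uniqueness for \eqref{eq:ball}, and for
\eqref{eq:field} with $q=3$. Jiang, Zeng and Zhou \cite{JZZ} then treated
\eqref{eq:field} for a range of $q$ by a convexity method. We know of no
earlier example of nonuniqueness for any of the three problems.

We show here that uniqueness fails for all three when $p$ is large.

\medskip
\noindent\textit{Hypotheses.}
We fix $N\ge1$ and $\sigma\in(0,N)$, and we let
\begin{equation}\label{eq:hyp}\tag{H}
 p>\max\{2,\sigma\},\qquad s=\sigma/p .
\end{equation}
Solutions are understood in the weak sense. By \emph{symmetric decreasing}
we mean nonnegative, radial and nonincreasing in $|x|$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $0<\varepsilon<1$. There is
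$p_0=p_0(N,\sigma,\varepsilon)$ such that, for every $p\ge p_0$, problem
\eqref{eq:main} has a symmetric decreasing solution $u$ with
\begin{equation*}
 (2-\varepsilon)\,S^{N/\sigma}\le T(u)<2\,S^{N/\sigma}.
\end{equation*}
In particular $u$ is not an optimizer, and the solution of \eqref{eq:main}
is not unique up to translations and dilations.
\end{theorem}

Thus the classification fails in every dimension and for every value of
$sp$. The new solution has less energy than two optimizers, so it adds a
profile that Palais--Smale sequences can have below that level.

\begin{theorem}\label{thm:sub}
Assume \eqref{eq:hyp}, and let $k\ge1$ be an integer. There is
$p_0=p_0(N,\sigma,k)$ with the following property. For every $p\ge p_0$
there is $q_0\in(p,p^*)$ such that, for $q_0<q<p^*$, each of the problems
\eqref{eq:ball} and \eqref{eq:field} has at least $k$ distinct symmetric
decreasing solutions, none of which is a ground state.
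\end{theorem}

A ground state is a solution that minimizes the quotient \eqref{eq:JX}
below. Theorem~\ref{thm:sub} gives a negative answer to the analogue of the
question in \cite{Fr} for the fractional $p$-Laplacian. It also shows that
the number of solutions in a ball has no bound in terms of the dimension.

\begin{remark}\label{rem:scope}
We do not estimate $p_0$, and $s=\sigma/p$ is small in the range covered by
the theorems. They do not decide whether optimizers or ground states are
unique.
\end{remark}

\medskip
The starting point is an idea from \cite{JZZ}, which in turn builds on
\cite{DYY}. For $N=1$ and $p=2$, the authors of \cite{JZZ} write the energy
as an integral over pairs of superlevel sets and expand the interaction of
each pair in a positive series. The terms are convex along suitable
interpolations of the superlevel sets. In particular, the lower part of their
two-level interpolation is linear in $R(h)^{1-2s}$, where $R(h)$ is the
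radius of $\{u>h\}$. We extend this series and this convexity to all $N$ and
$p$, using the variable $z(\tau)=e^{p\tau}R(e^\tau)^{N-\sigma}$. Up to a
constant factor, the first term of the series is
\begin{equation*}
 \int_0^\infty\kappa(t)\int_\R\frac{z(\tau)^m}{z(\tau-t)^{m-1}}\dd\tau\dd t,
 \qquad m=\frac N{N-\sigma}.
\end{equation*}
It depends on $p$ only through a probability density $\kappa$, which
concentrates at $\ell=\log(N/\sigma)>0$ as $p\to\infty$.

In \cite{JZZ} convexity gives uniqueness. Here it gives multiplicity, in two
steps. First, it allows us to smooth $z$ at negligible cost and then discard
the rest of the series. It follows that a function of low energy has its
logarithmic levels concentrated modulo $\ell$, and that the Sobolev
inequality improves if they are spread out. Second, convexity bounds the
energy of all interpolants between $k+1$ dilates of an optimizer. These form
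a $2k$-dimensional family to which a minimax argument applies. Improved
Sobolev inequalities under moment conditions go back to Aubin \cite{Au}, see
also \cite{HW}, and minimax arguments with families of bubbles go back to
Coron \cite{Co} and Bahri and Coron \cite{BC}. In those works the topology
comes from the domain. In ours it comes from the circle
$\R/\ell\mathbb Z$ of levels.

\smallskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:prelim} lists the known facts that we use and states an
approximation lemma and a minimax lemma. Section~\ref{sec:convex} derives
the series and the convexity. The reduction to the first term is carried out
in Section~\ref{sec:leading}, and the improved Sobolev inequality follows in
Section~\ref{sec:levels}. Sections~\ref{sec:proof} and~\ref{sec:sub} contain
the proofs of Theorems~\ref{thm:main} and~\ref{thm:sub}, and
Section~\ref{sec:further} lists some further questions. The estimates for
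$\kappa$ are in Appendix~\ref{app:kernel}, and the two preliminary lemmas
are proved in Appendix~\ref{app:prelim}.

\section{Preliminaries}\label{sec:prelim}

From now on we assume \eqref{eq:hyp}. The numbers
\begin{equation*}
 m=\frac N{N-\sigma},\qquad b=m-1,\qquad \theta=\frac\sigma N=\frac bm,\qquad
 \ell=\log\frac N\sigma
\end{equation*}
do not depend on $p$, and $p^*=mp$. We write $\omega_N$ for the volume of the
unit ball and $u^*$ for the symmetric decreasing rearrangement of $|u|$. We
also set
\begin{equation*}
 \LL(u)=\bigl(J(u)/S\bigr)^{1/\theta},
\end{equation*}
so that $T(u)=\LL(u)S^{N/\sigma}$ for solutions of \eqref{eq:main}. The
following facts are known.
\begin{enumerate}
\item[(F1)] $D$ is a Banach space with norm $T^{1/p}$, and
$C_c^\infty(\R^N)$ is dense in it \cite{BGV}. One has $S>0$, and Hardy's
inequality $\int|u|^p|x|^{-\sigma}\dd x\le C(N,s,p)\,T(u)$ holds on $D$
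\cite{FS}.
\item[(F2)] $T(u^*)\le T(u)$ for $u\in D$ \cite[Theorem~A.1]{FS}. The map
$u\mapsto u^*$ is continuous on $W^{s,p}(\R^N)$ \cite[Section~9]{AL}.
\item[(F3)] $S$ is attained by a symmetric decreasing function
\cite[Section~3]{BMS}.
\end{enumerate}

Let $Q$ be a compact convex polytope. We call a map $\gamma$ on $Q$
\emph{regular} if its values are symmetric decreasing $C^1$ functions
supported in a fixed ball, and it is continuous in the $C^1$ norm. A regular
map is continuous into $W^{s,p}(\R^N)$.

\begin{lemma}\label{lem:approx}
Let $\gamma\colon Q\to L^{p^*}(\R^N)$ be continuous, with symmetric
decreasing values and $T(\gamma)\le T_0$ on $Q$. For every $\eta>0$ there is
a regular map $\widetilde\gamma$ with
$\|\widetilde\gamma-\gamma\|_{p^*}\le\eta$ and
$T(\widetilde\gamma)\le T_0+\eta$ on $Q$.
\end{lemma}

We treat the three problems together. For \eqref{eq:main} let $X=D$,
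$\lambda=0$ and $q=p^*$. For \eqref{eq:ball} let
$X=\{u\in D:u=0\text{ a.e.\ outside }B\}$ and $\lambda=0$. For
\eqref{eq:field} let $X=W^{s,p}(\R^N)$ and $\lambda=1$. In each case $X$ is
also the space of test functions. Define
\begin{equation}\label{eq:JX}
 J_X(u)=\frac{T(u)+\lambda\|u\|_p^p}{\|u\|_q^p},\qquad
 M=\{u\in X:\|u\|_q=1\},
\end{equation}
where the term with $\lambda$ is omitted if $\lambda=0$.

\begin{lemma}\label{lem:minimax}
Let $\gamma_0\colon Q\to M$ be regular, and let
\begin{equation*}
 \Gamma=\{\gamma\in C(Q,M):\gamma=\gamma_0\text{ on }\partial Q\},\qquad
 c=\inf_{\gamma\in\Gamma}\max_QJ_X(\gamma).
\end{equation*}
Suppose that $c>\max_{\partial Q}J_X(\gamma_0)$. In the case of
\eqref{eq:main}, suppose also that $c<2^\theta S$. Then the problem has a
symmetric decreasing solution $u$ with $J_X(u)=c$.
\end{lemma}

The proofs use standard arguments and are given in
Appendix~\ref{app:prelim}.

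\section{Interpolation of radii and convexity of the energy}\label{sec:convex}

For $R\ge r\ge0$ let
\begin{equation*}
 \mathcal B(R,r)=\int_{|x|<r}\int_{|y|>R}\frac{\dd y\dd x}{|x-y|^{N+\sigma}}.
\end{equation*}
For $N=1$ the following series is the one used in \cite{JZZ}.

\begin{lemma}\label{lem:series}
There are numbers $d_n>0$, depending only on $n$, $N$ and $\sigma$, such that
for $R\ge r>0$,
\begin{equation}\label{eq:series}
 \mathcal B(R,r)=\sum_{n=0}^\infty d_n\,r^{N+2n}R^{-\sigma-2n}
 \le d_0\,r^N(R-r)^{-\sigma}\quad\text{in }[0,\infty].
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi(x)=\int_{|y|>1}|x-y|^{-N-\sigma}\dd y$ for $|x|<1$. If $e$ is a unit
vector and $\vartheta$ is the angle between $e$ and $y$, then
\begin{equation*}
 |te-y|^{-N-\sigma}=|y|^{-N-\sigma}
 \Bigl(1-\frac{te^{i\vartheta}}{|y|}\Bigr)^{-\frac{N+\sigma}2}
 \Bigl(1-\frac{te^{-i\vartheta}}{|y|}\Bigr)^{-\frac{N+\sigma}2}.
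\end{equation*}
The right side is holomorphic in $|t|<1$, with modulus at most
$(|y|(1-|t|))^{-N-\sigma}$. Since $\phi$ is radial, it follows that
$\phi(x)=\sum_na_n|x|^{2n}$ for $|x|<1$. Each $a_n$ is a positive multiple of
$\Delta^n\phi(0)$. This number is positive, because
$\Delta|x|^{-\alpha}=\alpha(\alpha+2-N)|x|^{-\alpha-2}$ and only exponents
$\alpha>N$ occur. The series now follows from
$\mathcal B(R,r)=R^{N-\sigma}\int_{|x|<r/R}\phi\dd x$, with
$d_0=N\omega_N^2/\sigma$. For the upper bound, enlarge the inner domain of
integration in $\mathcal B$ to $\{|y-x|>R-r\}$.
\end{proof}

Let $u\in L^{p^*}(\R^N)$ be symmetric decreasing, and let $R(h)$ be the radius
of the ball $\{u>h\}$. We define the \emph{profile} of $u$ by
\begin{equation*}
 z_u(\tau)=e^{p\tau}R(e^\tau)^{N-\sigma},\qquad\tau\in\R.
\end{equation*}
If $v$ is another such function, the layer cake formula gives
\begin{equation}\label{eq:norm}
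 \|u\|_{p^*}^{p^*}=p^*\omega_N\|z_u\|_m^m,\qquad
 \|u-v\|_{p^*}^{p^*}\le\int|u^{p^*}-v^{p^*}|\dd x
 =p^*\omega_N\int_\R|z_u^m-z_v^m|\dd\tau.
\end{equation}
It also gives
$\int u^p|x|^{-\sigma}\dd x=p\,m\,\omega_N\|z_u\|_1$. Hence $z_u\in L^1(\R)$
whenever $u\in D$, by (F1). Up to null sets, the profiles are exactly the
elements of
\begin{equation*}
 \Z=\{z\colon\R\to[0,\infty):\ z\in L^m(\R),\
 e^{-p\tau}z(\tau)\text{ is nonincreasing}\},
\end{equation*}
and $u$ is recovered from $u(x)=|\{h>0:R(h)>|x|\}|$. The set $\Z$ is a convex
cone, invariant under translations. Linear interpolation in $\Z$ is linear
interpolation of $R(h)^{N-\sigma}$ at each level $h$, and translation of
$z_u$ corresponds to the dilations $u\mapsto c^{N/p^*}u(c\,\cdot)$.

Let $\kappa$ be the probability density on $(0,\infty)$ proportional to
\begin{equation*}
 e^{-(bp+1)t}(1-e^{-t})^{p-2},
\end{equation*}
and let $F(\rho)=\sum_n(d_n/d_0)\rho^{2n/(N-\sigma)}$ for $0\le\rho\le1$. By
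\eqref{eq:series},
\begin{equation}\label{eq:F}
 1\le F(\rho)\le\bigl(1-\rho^{1/(N-\sigma)}\bigr)^{-\sigma}
 \le C(N,\sigma)(1-\rho)^{-\sigma}.
\end{equation}
For $z\in\Z$ define
\begin{equation}\label{eq:E}
 \E(z)=\int_0^\infty\kappa(t)\int_\R\frac{z(\tau)^m}{z(\tau-t)^b}\,
 F\Bigl(\frac{e^{-pt}z(\tau)}{z(\tau-t)}\Bigr)\dd\tau\dd t\in[0,\infty],
\end{equation}
where the integrand is zero if $z(\tau)=0$.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item[(i)] There is $c_p>0$ such that $T(u)=c_p\E(z_u)$ for all symmetric
decreasing $u\in L^{p^*}(\R^N)$.
\item[(ii)] $\E$ is convex, homogeneous of degree one and translation
invariant on $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\alpha,\beta\ge0$ we have
$(\alpha-\beta)_+^p=p(p-1)\iint_{\beta\le h'<h<\alpha}(h-h')^{p-2}\dd h'\dd h$.
By Tonelli's theorem,
\begin{equation*}
 T(u)=2p(p-1)\iint_{0<h'<h}(h-h')^{p-2}\,\mathcal B\bigl(R(h'),R(h)\bigr)
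 \dd h'\dd h.
\end{equation*}
Substitute $h=e^\tau$ and $h'=e^{\tau-t}$, and write $z=z_u$. Then
\begin{equation*}
 (h-h')^{p-2}\dd h'\dd h=e^{p\tau}e^{-t}(1-e^{-t})^{p-2}\dd t\dd\tau.
\end{equation*}
Where $R(h)>0$, put $\rho=(R(h)/R(h'))^{N-\sigma}=e^{-pt}z(\tau)/z(\tau-t)$.
Lemma~\ref{lem:series} gives
$e^{p\tau}\mathcal B(R(h'),R(h))=d_0z(\tau)\rho^bF(\rho)$, and (i) follows.

(ii) Expanding $F$ turns the integrand of \eqref{eq:E} into a series of
monomials $z(\tau)^{1+\beta}z(\tau-t)^{-\beta}$ with
$\beta=(\sigma+2n)/(N-\sigma)$. Their coefficients are positive and
independent of $\tau$. For $Y_1,Y_2\ge0$,
\begin{equation}\label{eq:sup}
 \frac{Y_1^{1+\beta}}{Y_2^\beta}
 =\sup_{c\ge0}\bigl((1+\beta)c^\beta Y_1-\beta c^{1+\beta}Y_2\bigr),
\end{equation}
where the left side is $0$ if $Y_1=0$ and $\infty$ if $Y_1>0=Y_2$. So each
monomial is convex and homogeneous of degree one.
\end{proof}

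Let $\Sigma=\inf\{\E(z)/\|z\|_m:z\in\Z\setminus\{0\}\}$. By
Lemma~\ref{lem:convex}(i), \eqref{eq:norm} and (F2),
\begin{equation}\label{eq:quotient}
 \LL(u)^\theta=\frac{\E(z_u)}{\Sigma\,\|z_u\|_m}
 \qquad\text{for symmetric decreasing }u\in D\setminus\{0\}.
\end{equation}

\section{The first term of the series}\label{sec:leading}

In Sections~\ref{sec:leading}--\ref{sec:proof}, the positive constants $c$,
$C$ and their numbered versions do not depend on $p$. The symbol $o(1)$
denotes a quantity that tends to zero as $p\to\infty$, uniformly in the
functions considered. Let
\begin{equation*}
 W=[\ell-p^{-1/4},\ell+p^{-1/4}].
\end{equation*}
The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
For large $p$,
\begin{gather}
 \kappa(t)\le C\sqrt p\,e^{-cp(t-\ell)^2}\qquad(t\in W),\label{eq:K1}\\
 \int_{(0,\infty)\setminus W}\kappa(t)\,e^{bt}(1+t^{-1})^\sigma\dd t
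 \le Ce^{-c\sqrt p}.\label{eq:K2}
\end{gather}
In particular $\int_W\kappa\dd t\ge1/2$.
\end{lemma}

For measurable $z\ge0$, and with the convention in \eqref{eq:sup}, let
\begin{equation*}
 \E_0(z)=\int_W\kappa(t)\int_\R\frac{z(\tau)^m}{z(\tau-t)^b}\dd\tau\dd t.
\end{equation*}
Then $\E_0\le\E$ on $\Z$. Let $0\le z\in L^1(\R)$, and let $\nu$ be a finite
positive measure on $\R$. Formula \eqref{eq:sup} with $\beta=b$ has two
consequences:
\begin{equation}\label{eq:jensen}
 \E_0(z*\nu)\le\nu(\R)\,\E_0(z),\qquad \|z\|_1\le2\E_0(z).
\end{equation}
The first is Jensen's inequality combined with translation invariance. The
second comes from the choice $c=1$ and $\int_W\kappa\dd t\ge1/2$.

We now show that $\E_0$ alone satisfies the Sobolev inequality with
asymptotically the same constant as $\E$.

\begin{lemma}\label{lem:reduced}
Fix $K\ge0$. If $0\le z\in L^1(\R)\cap L^m(\R)$ and $e^{-(p+K)\tau}z(\tau)$ is
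nonincreasing, then
\begin{equation*}
 \Sigma\,\|z\|_m\le(1+o(1))\,\E_0(z).
\end{equation*}
\end{lemma}
\begin{proof}
\emph{Step 1. Smoothing.}
Suppose first that $K=0$ and $z\ne0$. Let
\begin{equation*}
 y=\frac1{2p}\,z*e^{-|\cdot|},\qquad w=z+y.
\end{equation*}
For $t>0$ we have
\begin{equation}\label{eq:onesided}
 z(\tau-t)\ge e^{-pt}z(\tau),\qquad y(\tau-t)\ge e^{-t}y(\tau).
\end{equation}
Thus $w\in\Z$ and $w>0$. The first inequality in \eqref{eq:onesided} gives
$y\ge z/(2p(p+1))$, and hence $y\ge w/(4p^2)$. Therefore
\begin{equation}\label{eq:ratio}
 \frac{w(\tau)}{w(\tau-t)}\le\frac{4p^2y(\tau)}{y(\tau-t)}\le4p^2e^t.
\end{equation}
Let $\rho=e^{-pt}w(\tau)/w(\tau-t)$. By \eqref{eq:onesided},
\begin{equation}\label{eq:rho}
 \frac1\rho\ge\frac{z(\tau)+e^{(p-1)t}y(\tau)}{w(\tau)}
 \ge1+\frac{e^{(p-1)t}-1}{4p^2}\ge1+\frac t{8p}.
\end{equation}

\emph{Step 2. The case $K=0$.}
For $t\in W$, the middle bound in \eqref{eq:rho} gives $\rho=o(1)$, so
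$F(\rho)=1+o(1)$ by \eqref{eq:F}. For all $t>0$, the last bound gives
\begin{equation*}
 F(\rho)\le C(1+8p/t)^\sigma\le Cp^\sigma(1+t^{-1})^\sigma.
\end{equation*}
Using \eqref{eq:ratio} for $t\notin W$, and then \eqref{eq:K2} and
\eqref{eq:jensen}, we obtain
\begin{equation*}
 \E(w)\le(1+o(1))\,\E_0(w)+Cp^{2b+\sigma}e^{-c\sqrt p}\,\|w\|_1
 \le(1+o(1))\,\E_0(w).
\end{equation*}
Moreover $\E_0(w)\le(1+1/p)\E_0(z)$ by \eqref{eq:jensen}. Since
$\Sigma\|z\|_m\le\Sigma\|w\|_m\le\E(w)$, the lemma holds for $K=0$.

\emph{Step 3. The case $K>0$.}
Let $U(\tau)=e^{-p\tau}z(\tau)$ and
\begin{equation*}
 \widehat z(\tau)=z(\tau)+K\int_0^\infty e^{-pa}z(\tau+a)\dd a
 =e^{p\tau}\Bigl(U(\tau)+K\int_\tau^\infty U(a)\dd a\Bigr).
\end{equation*}
Since $e^{-K\tau}U(\tau)$ is nonincreasing, for $\tau_1<\tau_2$ we have
\begin{equation*}
 U(\tau_2)-U(\tau_1)\le\bigl(e^{K\tau_2}-e^{K\tau_1}\bigr)e^{-K\tau_2}U(\tau_2)
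 \le K\int_{\tau_1}^{\tau_2}U(a)\dd a.
\end{equation*}
Hence $\widehat z\in\Z\cap L^1(\R)$. Also $\widehat z\ge z$, and
$\E_0(\widehat z)\le(1+K/p)\E_0(z)$ by \eqref{eq:jensen}. It remains to apply
Step~2 to $\widehat z$.
\end{proof}

As a first application, we show that an optimal profile overlaps with one of
its translates, by a shift close to $\ell$, uniformly in $p$.

\begin{lemma}\label{lem:overlap}
There is $c_0>0$ with the following property. If $p$ is large and $z\in\Z$
satisfies $\|z\|_m=1$ and $\E(z)=\Sigma$, then for some $t_*\in W$,
\begin{equation*}
 \int_\R\min\{z(\tau),z(\tau-t_*)\}^m\dd\tau\ge c_0.
\end{equation*}
\end{lemma}
\begin{proof}
\emph{Step 1. An upper bound for $\Sigma$.}
Let $\eta=p^{-1/2}$ and
\begin{equation*}
 g(\tau)=\sum_{n=0}^\infty2^{-n}e^{-|\tau+n\ell|/\eta}.
\end{equation*}
Then $|g'|\le g/\eta\le pg$, so $g\in\Z$. We have $\|g\|_1=4\eta$,
$\|g\|_m^m\ge2\eta/m$ and $g(\tau-\ell)\ge g(\tau)/2$. Consequently
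$g(\tau-t)\ge\frac12e^{-|t-\ell|/\eta}g(\tau)$, and \eqref{eq:K1} gives
\begin{equation*}
 \E_0(g)\le2^b\|g\|_1\int_W\kappa(t)e^{b|t-\ell|/\eta}\dd t\le C\eta.
\end{equation*}
By Lemma~\ref{lem:reduced}, $\Sigma\le C_1\eta^\theta$.

\emph{Step 2. A set on which $z$ is large.}
Let $f=\eta z^m$, so that $\int_\R f\dd\tau=\eta$. The bound
$\E_0(z)\le C_1\eta^\theta$ reads
\begin{equation}\label{eq:f}
 \int_W\kappa(t)\int_\R f(\tau)f(\tau-t)^{-\theta}\dd\tau\dd t\le C_1\eta.
\end{equation}
Let $c_1=(4C_1)^{-1/\theta}$ and $A=\{f\ge c_1\}$. The measure
$\kappa(t)f(\tau)\dd t\dd\tau$ on $W\times\R$ has mass at least $\eta/2$. By
\eqref{eq:f}, the set $\{\tau-t\notin A\}$ has mass at most
$c_1^\theta C_1\eta=\eta/4$. Its complement has mass at most
$\eta|A|\sup_W\kappa\le C|A|$, by \eqref{eq:K1}. Hence $|A|\ge c_2\eta$.

\emph{Step 3. The overlap.}
By \eqref{eq:f} there is $t_*\in W$ with
$\int_\R f(\tau)f(\tau-t_*)^{-\theta}\dd\tau\le2C_1\eta$. For $0<c_3\le c_1$
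it follows that
\begin{equation*}
 |\{\tau\in A:f(\tau-t_*)<c_3\}|\le2C_1c_1^{-1}c_3^\theta\,\eta.
\end{equation*}
Choose $c_3$ so that the right side is at most $c_2\eta/2$. Then
$\min\{f,f(\cdot-t_*)\}\ge c_3$ on a set of measure at least $c_2\eta/2$, and
the lemma holds with $c_0=c_2c_3/2$.
\end{proof}

\section{Concentration of the levels}\label{sec:levels}

Let $\TT=\R/\mathbb Z$. For $u\in L^{p^*}(\R^N)\setminus\{0\}$ let $z$ be the
profile of $u^*$. We denote by $\mu_u$ the image of the probability measure
$z^m\dd\tau/\|z\|_m^m$ under the map $\tau\mapsto\tau/\ell\in\TT$.

\begin{theorem}\label{thm:concentration}
Let $0<\alpha<1$. If $p$ is large, depending on $N$, $\sigma$ and $\alpha$,
then for every $u\in D\setminus\{0\}$ there is an arc $A\subset\TT$ of length
$\alpha$ with
\begin{equation*}
 \mu_u(A)\ge\frac{1-\alpha}{\LL(u)}.
\end{equation*}
\end{theorem}
\begin{proof}
By (F2) we may assume that $u=u^*$. Replacing $u$ by $u(c\,\cdot)$
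multiplies its profile $z$ by a constant and changes neither $\mu_u$ nor
$\LL(u)$. So we may also assume that $\|z\|_m=1$.

\emph{Step 1. Periodic localization.}
Fix a smooth partition of unity $\varphi_1,\dots,\varphi_n$ on $\TT$, with
$\varphi_j$ supported in an arc $A_j$ of length $\alpha$. Define
$\eta\in(0,1)$ by $(1-\eta)^{2/\theta}=1-\alpha$, and let
\begin{equation*}
 \chi_j(\tau)=(1-\eta)\varphi_j(\tau/\ell)+\eta/n.
\end{equation*}
These functions are positive and $\ell$-periodic, and their sum is one. Each
$\log\chi_j$ is Lipschitz with a constant $K$ independent of $p$. Hence
Lemma~\ref{lem:reduced} applies to $\chi_jz$. By periodicity,
$\chi_j(\tau-t)\ge e^{-Kp^{-1/4}}\chi_j(\tau)$ for $t\in W$. As $m-b=1$, it
follows that
\begin{equation*}
 \sum_j\E_0(\chi_jz)\le e^{bKp^{-1/4}}\E_0(z)\le(1+o(1))\,\E(z).
\end{equation*}
Together with Lemma~\ref{lem:reduced} and \eqref{eq:quotient}, this gives for
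large $p$
\begin{equation}\label{eq:ims}
 \sum_j\|\chi_jz\|_m\le(1-\eta)^{-1}\LL(u)^\theta.
\end{equation}

\emph{Step 2. Conclusion.}
By H\"older's inequality,
\begin{equation*}
 \int_\R\varphi_j(\tau/\ell)z^m\dd\tau
 \le\|\varphi_j(\cdot/\ell)z\|_m\,\mu_u(A_j)^\theta
 \le(1-\eta)^{-1}\|\chi_jz\|_m\,\mu_u(A_j)^\theta.
\end{equation*}
Summing over $j$ and using \eqref{eq:ims}, we get
$(1-\eta)^2\le\LL(u)^\theta\max_j\mu_u(A_j)^\theta$.
\end{proof}

For $n\ge1$ let $\nu_n=2\pi n/\ell$. By the layer cake formula, the moments of
$\mu_u$ are
\begin{equation}\label{eq:Phi}
 \Phi_n(u):=\int_\TT e^{2\pi in\zeta}\dd\mu_u(\zeta)
 =\frac{p^*}{p^*+i\nu_n}\,
 \frac{\int|u|^{p^*+i\nu_n}\dd x}{\int|u|^{p^*}\dd x}.
\end{equation}
Hence $\Phi^k=(\Phi_1,\dots,\Phi_k)$ is a continuous map from
$L^{p^*}(\R^N)\setminus\{0\}$ to $\mathbb C^k$. If the first $k$ moments of a
probability measure $\mu$ on $\TT$ vanish, then
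\begin{equation}\label{eq:quadrature}
 \int_\TT P\dd\mu=\int_\TT P\dd\zeta
 \quad\text{for every trigonometric polynomial $P$ of degree at most }k.
\end{equation}
We shall apply this to translates of the Fej\'er polynomial
\begin{equation*}
 P_k(\zeta)=\frac1{(k+1)^2}\Bigl|\sum_{n=0}^ke^{2\pi in\zeta}\Bigr|^2.
\end{equation*}
It has $P_k(0)=1$ and mean $1/(k+1)$, and its zeros are the points $j/(k+1)$
with $1\le j\le k$.

\begin{corollary}\label{cor:improved}
Let $k\ge1$ and $\varepsilon>0$. If $p$ is large, then every
$u\in D\setminus\{0\}$ with $\Phi^k(u)=0$ satisfies
$\LL(u)\ge k+1-\varepsilon$.
\end{corollary}
\begin{proof}
Let $\zeta_0$ be the center of the arc in Theorem~\ref{thm:concentration}. By
\eqref{eq:quadrature},
\begin{equation*}
 \frac1{k+1}=\int_\TT P_k(\zeta-\zeta_0)\dd\mu_u(\zeta)
 \ge\frac{1-\alpha}{\LL(u)}\min_{|\zeta|\le\alpha/2}P_k(\zeta).
\end{equation*}
Now choose $\alpha$ small in terms of $k$ and $\varepsilon$.
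\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We construct a family of functions that links with the set $\{\Phi^k=0\}$.
Theorem~\ref{thm:main} needs only $k=1$, and the general case is used in
Section~\ref{sec:sub}. The parameter space is the $2k$-dimensional convex
polytope
\begin{equation*}
 Q_k=\Bigl\{(a,\xi):\ a_0,\dots,a_k\ge0,\ \sum_{j=0}^ka_j=1,\
 0=\xi_0\le\xi_1\le\dots\le\xi_k\le1\Bigr\}.
\end{equation*}
Its boundary consists of the faces $\{a_j=0\}$, $\{\xi_j=\xi_{j+1}\}$ and
$\{\xi_k=1\}$. Let $G(a,\xi)\in\mathbb C^k$ be the vector of the first $k$
moments of the measure $\sum_ja_j\delta_{\xi_j}$ on $\TT$. The next lemma is
a form of Carath\'eodory's classical representation of trigonometric moments.

\begin{lemma}\label{lem:degree}
$G$ does not vanish on $\partial Q_k$, and $\deg(G,Q_k,0)=\pm1$.
\end{lemma}
\begin{proof}
Suppose that $G(a,\xi)=0$. By \eqref{eq:quadrature},
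\begin{equation*}
 a_j+\sum_{l\ne j}a_lP_k(\xi_l-\xi_j)=\frac1{k+1}\qquad(0\le j\le k).
\end{equation*}
Thus $a_j\le1/(k+1)$ for all $j$, and equality must hold. It follows that
$P_k(\xi_l-\xi_j)=0$ for $l\ne j$, so $\xi_j=j/(k+1)$. This interior point is
indeed a zero of $G$, and it is the only one.

Let $(\dot a,\dot\xi)$ be in the kernel of the derivative of $G$ at this
point. Since $\sum_j\dot a_j=0$, we have
\begin{equation*}
 \sum_{j=0}^k\dot a_jP(\xi_j)+\sum_{j=1}^ka_j\dot\xi_jP'(\xi_j)=0
\end{equation*}
for every real trigonometric polynomial $P$ of degree at most $k$. These
polynomials form a space of dimension $2k+1$, and a nonzero one has at most
$2k$ zeros on $\TT$, counted with multiplicity. So the $2k+1$ values of $P$
and $P'$ in the last display can be prescribed freely. Hence
$(\dot a,\dot\xi)=0$, and the zero is nondegenerate.
\end{proof}

\begin{lemma}\label{lem:link}
Let $k\ge1$. There is $\delta_k\in(0,1)$, independent of $p$, such that for
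all large $p$ there is a regular map $\gamma_k\colon Q_k\to D\setminus\{0\}$
with the following properties.
\begin{enumerate}
\item[(i)] $\max_{Q_k}\LL(\gamma_k)<k+1$ and
$\max_{\partial Q_k}\LL(\gamma_k)<k+1-\delta_k$.
\item[(ii)] $\Phi^k\circ\gamma_k$ does not vanish on $\partial Q_k$, and
$\deg(\Phi^k\circ\gamma_k,Q_k,0)=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. Interpolation between dilates of an optimizer.}
By (F3) there is a symmetric decreasing optimizer $U$ whose profile $z$ has
$\|z\|_m=1$ and $\E(z)=\Sigma$. Translating $z$ rotates $\mu_U$. Since
$\LL(U)=1$, Theorem~\ref{thm:concentration} allows us to choose the translate
so that
\begin{equation}\label{eq:dirac}
 \int_\TT\dist(\zeta,0)\dd\mu_U(\zeta)=o(1).
\end{equation}
Take $t_*\in W$ from Lemma~\ref{lem:overlap}. For $(a,\xi)\in Q_k$ let
$u_{a,\xi}$ be the symmetric decreasing function with profile
\begin{equation*}
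 z_{a,\xi}=\sum_{j=0}^ka_j\,z(\cdot-\xi_jt_*).
\end{equation*}
The map $(a,\xi)\mapsto z_{a,\xi}$ is continuous into $L^m(\R)$. By
\eqref{eq:norm}, $(a,\xi)\mapsto u_{a,\xi}$ is continuous into
$L^{p^*}(\R^N)$. Lemma~\ref{lem:convex} gives $\E(z_{a,\xi})\le\Sigma$, and
so
\begin{equation}\label{eq:family}
 T(u_{a,\xi})\le T(U),\qquad
 \LL(u_{a,\xi})\le\overline\LL(a,\xi):=
 \Bigl(\frac{T(U)}{S\|u_{a,\xi}\|_{p^*}^p}\Bigr)^{1/\theta}
 =\bigl(\|z_{a,\xi}\|_m^m\bigr)^{-1/b}.
\end{equation}

\emph{Step 2. Bounds for $\overline\LL$.}
We have
\begin{equation}\label{eq:lower}
 \|z_{a,\xi}\|_m^m\ge\sum_ja_j^m\ge(k+1)^{-b}.
\end{equation}
The second inequality is strict unless all $a_j$ are equal. In that case the
first one is strict, because all translates of $z$ are positive near
$-\infty$. Hence $\max_{Q_k}\overline\LL<k+1$.

On the faces $\{a_j=0\}$ and $\{\xi_j=\xi_{j+1}\}$, the profile $z_{a,\xi}$ is
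a convex combination of $k$ translates of $z$, so $\overline\LL\le k$. On the
face $\{\xi_k=1\}$ we use the inequality
\begin{equation*}
 (x+y)^m\ge x^m+y^m+(2^m-2)\min\{x,y\}^m\qquad(x,y\ge0),
\end{equation*}
which holds because $(x+y)^m-x^m-y^m$ is nondecreasing in each variable. With
Lemma~\ref{lem:overlap} it gives
\begin{equation*}
 \|z_{a,\xi}\|_m^m\ge\sum_ja_j^m+(2^m-2)\,c_0\min\{a_0,a_k\}^m.
\end{equation*}
The minimum of the right side over $a$ exceeds $(k+1)^{-b}$ and does not
depend on $p$. Therefore $\max_{\partial Q_k}\overline\LL<k+1-\delta_k$ for
some $\delta_k\in(0,1)$ independent of $p$.

\emph{Step 3. The degree.}
Let $(a,\xi)\in\partial Q_k$. The set $Y=\{\xi_j:a_j>0\}$, regarded as a
subset of $\TT$, has at most $k$ points. Let
\begin{equation*}
 P(\zeta)=\prod_{y\in Y}|e^{2\pi i\zeta}-e^{2\pi iy}|^2.
\end{equation*}
This is a nonnegative trigonometric polynomial of degree at most $k$ that
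vanishes on $Y$. Its Lipschitz constant is bounded in terms of $k$, and
$\int_\TT P\dd\zeta\ge1$ by Parseval's identity. We use
$z_{a,\xi}^m\le\sum_ja_jz(\cdot-\xi_jt_*)^m$ together with \eqref{eq:lower},
\eqref{eq:dirac} and $t_*/\ell=1+o(1)$. This gives, uniformly on
$\partial Q_k$,
\begin{equation*}
 \int_\TT P\dd\mu_{u_{a,\xi}}
 \le(k+1)^b\sum_ja_j\int_\TT P\Bigl(\zeta+\frac{\xi_jt_*}\ell\Bigr)
 \dd\mu_U(\zeta)=o(1).
\end{equation*}
Hence, for large $p$, every convex combination $\mu$ of $\mu_{u_{a,\xi}}$ and
$\sum_ja_j\delta_{\xi_j}$ has $\int_\TT P\dd\mu<1$. By
\eqref{eq:quadrature}, the first $k$ moments of $\mu$ do not all vanish. So
the linear homotopy between $(a,\xi)\mapsto\Phi^k(u_{a,\xi})$ and $G$ has no
zero on $\partial Q_k$. By Lemma~\ref{lem:degree}, the former map has degree
$\pm1$.

\emph{Step 4. Regularization.}
Now keep $p$ fixed. Apply Lemma~\ref{lem:approx} to the family $u_{a,\xi}$
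with $T_0=T(U)$, and call the resulting map $\gamma_k$. If $\eta$ is small,
then (i) follows from \eqref{eq:family} and the strict inequalities of
Step~2. Property (ii) follows from Step~3 and the continuity of $\Phi^k$.
\end{proof}

Properties (i) and (ii) survive two operations. First, $\LL$ and $\Phi^k$ are
invariant under $u\mapsto u(c\,\cdot)$ for $c>0$. Second, we may multiply
$\gamma_k$ by a positive continuous function $g$ on $Q_k$. Indeed
$\Phi_n(cu)=c^{i\nu_n}\Phi_n(u)$ by \eqref{eq:Phi}, so the homotopy
$\Phi^k(g^t\gamma_k)$, $0\le t\le1$, has no zero on $\partial Q_k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon\le\delta_1$. Let $p$ be so large that
Corollary~\ref{cor:improved} and Lemma~\ref{lem:link} hold with $k=1$. Define
$\Gamma$ and $c$ as in Lemma~\ref{lem:minimax}, with $X=D$, $Q=Q_1$ and
$\gamma_0=\gamma_1/\|\gamma_1\|_{p^*}$.

The degree depends only on boundary values. Hence, by
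Lemma~\ref{lem:link}(ii), the image of every $\gamma\in\Gamma$ contains a
function $v$ with $\Phi_1(v)=0$. Corollary~\ref{cor:improved} gives
$J(v)\ge(2-\varepsilon)^\theta S$. Combining this with
Lemma~\ref{lem:link}(i), we obtain
\begin{equation*}
 \max_{\partial Q_1}J(\gamma_0)<(2-\varepsilon)^\theta S\le c
 \le\max_{Q_1}J(\gamma_0)<2^\theta S.
\end{equation*}
By Lemma~\ref{lem:minimax}, \eqref{eq:main} has a symmetric decreasing
solution $u$ with $J(u)=c$. Then $T(u)=c^{N/\sig,a}$ lies in the stated
range.
\end{proof}

\section{Multiplicity for nearly critical exponents}\label{sec:sub}

For $q<p^*$, Lemma~\ref{lem:minimax} puts no upper bound on the level. We can
therefore use all the families of Lemma~\ref{lem:link}.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $\delta=\min\{\delta_1,\dots,\delta_k\}$. Fix $p$ so large that
Lemma~\ref{lem:link}, and Corollary~\ref{cor:improved} with
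$\varepsilon=\delta$, hold for each index $j=1,\dots,k$. Let
\begin{equation*}
 L_j=(j+1-\delta)^\theta S,\qquad L_j'=(j+1)^\theta S,
\end{equation*}
so that $L_j<L_j'<L_{j+1}$. We consider either of the problems
\eqref{eq:ball} and \eqref{eq:field}.

\emph{Step 1. A lower bound for $J_X$.}
For \eqref{eq:ball}, H\"older's inequality gives $J_X\ge|B|^{p/p^*-p/q}J$. For
\eqref{eq:field}, define $\alpha\in(0,1)$ by
$1/q=\alpha/p^*+(1-\alpha)/p$. Then
\begin{equation*}
 T(u)+\|u\|_p^p\ge T(u)^\alpha\|u\|_p^{p(1-\alpha)},\qquad
 \|u\|_q\le\|u\|_{p^*}^\alpha\|u\|_p^{1-\alpha},
\end{equation*}
so $J_X\ge J^\alpha$. In both cases $J_X\ge\Lambda_q(J)$, where $\Lambda_q$ is
an increasing function and $\Lambda_q(t)\to t$ as $q\to p^*$ for every $t>0$.

\emph{Step 2. Upper bounds on the families.}
After a dilation, the values of $\gamma_j$ are supported in a ball
$B_r\subset B$ that is as small as we wish. Then
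$\|\gamma_j\|_p^p\le|B_r|^\theta\|\gamma_j\|_{p^*}^p$. Since $\gamma_j$ is
regular, $\|\gamma_j\|_q\to\|\gamma_j\|_{p^*}$ uniformly on $Q_j$ as
$q\to p^*$. By Lemma~\ref{lem:link}(i), we can fix $r$ so that
\begin{equation*}
 \limsup_{q\to p^*}\max_{\partial Q_j}J_X(\gamma_j)<L_j,\qquad
 \limsup_{q\to p^*}\max_{Q_j}J_X(\gamma_j)<L_j'\qquad(1\le j\le k).
\end{equation*}

\emph{Step 3. The critical levels.}
Let $c_j(q)$ be the minimax level of Lemma~\ref{lem:minimax} for $Q=Q_j$ and
$\gamma_0=\gamma_j/\|\gamma_j\|_q$. As before, the image of every admissible
map meets $\{\Phi^j=0\}$. Corollary~\ref{cor:improved} and Step~1 give
$c_j(q)\ge\Lambda_q(L_j)$. For $q$ close to $p^*$, Step~2 then yields
\begin{equation*}
 \max_{\partial Q_j}J_X(\gamma_j)<\Lambda_q(L_j)\le c_j(q)<L_j'
 <\Lambda_q(L_{j+1}).
\end{equation*}
By Lemma~\ref{lem:minimax} there are symmetric decreasing solutions $u_j$ with
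$J_X(u_j)=c_j(q)$. Since $\inf J_X<c_1(q)<\dots<c_k(q)$, they are distinct and
none is a ground state.
\end{proof}

\section{Extensions of the method}\label{sec:further}

Besides compactness, the argument uses three features of the energy.

(P1) It is convex along the interpolation of the powers $R(h)^{N-\sigma}$.

(P2) It is dominated by the interaction of levels whose ratio is close to one
fixed number larger than one.

(P3) An optimizer overlaps with its dilate by about this ratio, uniformly in
the parameters.

Here (P1) is Lemma~\ref{lem:convex}, (P2) is Lemma~\ref{lem:reduced}, and
(P3) is Lemma~\ref{lem:overlap}. Property (P2) sets large $p$ apart from the
classical cases. For $p=2$, for instance, $\kappa$ is an exponential density
and has its maximum at $t=0$. The statements in (i) and (ii) below are
conjectures.

(i) \emph{More solutions of the critical equation.} Lemma~\ref{lem:link} and
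Corollary~\ref{cor:improved} give a minimax level for \eqref{eq:main} with
$\LL$ close to $k+1$. For $k\ge2$ we have not excluded that the corresponding
Palais--Smale sequence splits. We expect that it does not, so that the number
of inequivalent solutions of \eqref{eq:main} tends to infinity with $p$.

(ii) \emph{Fixed order $s$.} Suppose that $s\in(0,1)$ is fixed and
$N,p\to\infty$ with $sp/N$ fixed. Then many terms of \eqref{eq:series}
contribute, but we expect (P2) and both theorems to remain valid.

\appendix
\section{Estimates for the kernel}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The function $bt-\log(1-e^{-t})$ has positive second derivative on
$(0,\infty)$. Its derivative $b-1/(e^t-1)$ vanishes when
$e^t=m/b=N/\sigma$, that is, at $t=\ell$. Let $\psi\ge0$ be this function
minus its value at $\ell$, and let $\beta(t)=e^{-t}(1-e^{-t})^{-2}$. Then
\begin{equation*}
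 \kappa=\frac{e^{-p\psi}\beta}{\int_0^\infty e^{-p\psi}\beta\dd t},\qquad
 c(t-\ell)^2\le\psi(t)\le C(t-\ell)^2\quad\text{for }|t-\ell|\le\ell/2.
\end{equation*}
The denominator is at least $cp^{-1/2}$, and \eqref{eq:K1} follows. By
convexity, $\psi\ge cp^{-1/2}$ outside $W$. With $p_1=\sigma+2$, the left side
of \eqref{eq:K2} is therefore at most
\begin{equation*}
 C\sqrt p\;e^{-c(p-p_1)/\sqrt p}
 \int_0^\infty e^{-p_1\psi(t)}\beta(t)\,e^{bt}(1+t^{-1})^\sigma\dd t.
\end{equation*}
The last integrand is bounded near zero and decays exponentially at infinity.
This proves \eqref{eq:K2}.
\end{proof}

\section{Proofs of the preliminary lemmas}\label{app:prelim}

In this appendix $p$ is fixed, and constants may depend on it. Let
$\chi\in C_c^\infty(\R^N)$ be symmetric decreasing and equal to one near the
origin, and let $\chi_R=\chi(\cdot/R)$. By Minkowski's inequality,
\begin{equation}\label{eq:cutoff}
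 T(\chi_Rv)^{1/p}\le T(v)^{1/p}+\Bigl(\int|v|^pV_R\dd x\Bigr)^{1/p},\qquad
 V_R(x)=\int\frac{|\chi_R(x)-\chi_R(y)|^p}{|x-y|^{N+\sigma}}\dd y.
\end{equation}
We have $V_R=R^{-\sigma}V_1(\cdot/R)$ and $V_1(x)\le C(1+|x|)^{-N-\sigma}$. So
$V_R$ is bounded in $L^{N/\sigma}$, the dual of $L^m$, and tends to zero
weakly there as $R\to\infty$. Hence the last term in \eqref{eq:cutoff} tends
to zero uniformly for $v$ in a compact subset of $L^{p^*}$. Moreover,
multiplication by $\chi_R$ is bounded on $D$ uniformly in $R$. By (F1), it
follows that $\chi_Rv\to v$ in $D$, uniformly on compact subsets of $D$.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $\varphi$ be a symmetric decreasing mollifier, and let
$\widetilde\gamma=\chi_R\,(\gamma*\varphi)$. Convolutions and products of
symmetric decreasing functions are symmetric decreasing, so
$\widetilde\gamma$ is regular. Also $T(\gamma*\varphi)\le T(\gamma)\le T_0$.
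Since $\gamma(Q)$ is compact in $L^{p^*}$, both estimates hold if we first
make the support of $\varphi$ small and then make $R$ large in
\eqref{eq:cutoff}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
We give $X$ the norm $\|u\|=(T(u)+\lambda\|u\|_p^p)^{1/p}$.

\emph{Step 1. Symmetrization.}
We claim that there are maps $\gamma^{(n)}\in\Gamma$ with symmetric decreasing
values and $\max_QJ_X(\gamma^{(n)})\to c$. Let $\gamma\in\Gamma$. For
\eqref{eq:ball} and \eqref{eq:field}, the norm of $X$ is equivalent to that of
$W^{s,p}(\R^N)$. So (F2) gives $\gamma^*\in\Gamma$ and
$J_X(\gamma^*)\le J_X(\gamma)$. For \eqref{eq:main}, we first replace $\gamma$
by $\gamma_0+\chi_R(\gamma-\gamma_0)$, normalized in $L^{p^*}$. For large $R$
this map belongs to $\Gamma$, is uniformly close to $\gamma$ in $D$, and is
continuous into $W^{s,p}(\R^N)$. We then apply (F2) to it.

\emph{Step 2. A Palais--Smale sequence.}
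We use the minimax principle of \cite[Theorem~3.2]{Gh}. It concerns a $C^1$
functional on a complete connected $C^1$ Finsler manifold, and a
homotopy-stable family of compact sets with a common closed boundary. Suppose
that the minimax level exceeds the supremum of the functional on the boundary.
Then, for every minimizing sequence of sets $A_n$, there is a Palais--Smale
sequence $u_n$ at that level with $\dist(u_n,A_n)\to0$.

We apply this to $\|\cdot\|^p$ on $M$, with $A_n=\gamma^{(n)}(Q)$. We obtain
$u_n\in M$ and symmetric decreasing $w_n\in M$ such that $\|u_n-w_n\|\to0$,
$\|u_n\|^p\to c$ and
\begin{equation}\label{eq:PS}
 (-\Delta_p)^su_n+\lambda|u_n|^{p-2}u_n-c|u_n|^{q-2}u_n\to0\quad\text{in }X^*.
\end{equation}
Here \eqref{eq:PS} follows by testing the derivative with the tangent vectors
$\varphi-(\int|u_n|^{q-2}u_n\varphi\dd x)\,u_n$, $\varphi\in X$.

For \eqref{eq:main} we also fix the scale. Since
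\begin{equation*}
 1=\int w_n^{p^*}\dd x\le
 \Bigl(\sup_{x\ne0}|x|^{N/p^*}w_n(x)\Bigr)^{p^*-p}
 \int\frac{w_n^p}{|x|^\sigma}\dd x,
\end{equation*}
Hardy's inequality bounds the supremum from below. We apply to $u_n$ and $w_n$
a common dilation that preserves $T$ and the $L^{p^*}$ norm. In this way we
may assume that $w_n\ge c'>0$ on the unit ball for all $n$.

\emph{Step 3. The limit.}
We have $w_n(x)\le C|x|^{-N/p^*}$. By Helly's selection theorem, along a
subsequence, $w_n$ and $u_n$ converge almost everywhere to a symmetric
decreasing function $v$. By Fatou's lemma, $v\in X$. A bounded sequence in
$L^r$, $1<r<\infty$, that converges almost everywhere also converges weakly.
We apply this to the local terms in \eqref{eq:PS}, and on $\R^{2N}$ to the
nonlocal term. It gives
\begin{equation}\label{eq:limit}
 (-\Delta_p)^sv+\lambda v^{p-1}=c\,v^{q-1}\quad\text{in }X^*,\qquad
 \|v\|^p=c\,\|v\|_q^q.
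\end{equation}

We claim that $\|v\|_q=1$. If $q<p^*$, this follows by dominated convergence
from $w_n\le C\min\{|x|^{-N/p},|x|^{-N/p^*}\}\in L^q(\R^N)$. If $q=p^*$, let
$\alpha=\|v\|_{p^*}^{p^*}$, which is positive by Step~2. The Brezis--Lieb
lemma \cite{BL} and \eqref{eq:limit} give
\begin{equation*}
 T(v)=c\alpha,\qquad T(u_n-v)\to c(1-\alpha),\qquad
 \|u_n-v\|_{p^*}^{p^*}\to1-\alpha.
\end{equation*}
By the Sobolev inequality, $c\beta\ge S\beta^{1-\theta}$ for $\beta=\alpha$
and for $\beta=1-\alpha$. Since $c<2^\theta S$, each of these two numbers is
either zero or larger than $1/2$. Hence $\alpha=1$, which proves the claim.
Thus $J_X(v)=c$.

\emph{Step 4. Positivity.}
Suppose that $v$ is not positive almost everywhere in the domain of the
problem. Being symmetric decreasing, it then vanishes on a nonempty open
subset of the domain. Test \eqref{eq:limit} with a nonzero smooth
$\varphi\ge0$ that has compact support in this subset. We get
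\begin{equation*}
 0=-2\iint\frac{\varphi(x)\,v(y)^{p-1}}{|x-y|^{N+\sigma}}\dd x\dd y<0,
\end{equation*}
which is impossible. Therefore $u=c^{1/(q-p)}v$ is the required solution.
\end{proof}

\end{document}

% Typographical correction: in the last sentence of the proof of Theorem 1.1,
% "c^{N/\sig,a}" should read "c^{N/\sigma}".
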